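\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[text={5.8in,8.8in},centering]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Wr}{\mathscr{W}}

\title{On the eigenvalues of Whittaker operators:\\ Accumulation and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

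\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of half-line Schr\"odinger operators with the potential $(m^2-\frac14)x^{-2}-\beta x^{-1}$, where $\beta$ and $m$ are complex, $|\Re(m)|<1$, and the boundary condition at $0$ is arbitrary. We prove that every eigenvalue has {\em algebraic multiplicity at most two}, and that this bound is attained for each $m$. All double eigenvalues are classified, and eigenvalues embedded in the continuous spectrum are shown to be algebraically simple. We also give an explicit necessary and sufficient condition for the point spectrum to be {\em infinite}, including all borderline cases. The results on multiplicity rest on an analysis, carried out in the appendix, of the zeros of the integral of a squared {\em Whittaker function}.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the point spectrum of the closed operators on $L^2(\R_+)$ associated with the expression
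\begin{equation}\label{L}
L_{\beta,\alpha}:=-\partial_x^2+\Big(\alpha-\frac14\Big)\frac1{x^2}-\frac\beta x,\qquad \alpha=m^2,
\end{equation}
with complex $\beta$ and $m$. We work in the strip $|\Re(m)|<1$, which is the region where a boundary condition at $0$ has to be chosen. The resulting operators are known as {\em Whittaker operators}.

Let us first recall what is known about their eigenvalues. Derezi\'nski and Richard solved two special cases: $\beta=0$ with any boundary condition \cite{DR1}, and any $\beta$ with the so-called {\em pure} boundary conditions \cite{DR2}. In both cases the eigenvalues are given by elementary formulas. The general case was taken up by Derezi\'nski, Faupin, Nguyen and Richard \cite{DFNR}, who arranged all boundary conditions in three families $H_{\beta,m,\kappa}$, $H^\nu_{\beta,0}$ and $H^\nu_{\beta,\frac12}$. Their spectral theorem \cite[Thm.~3.1]{DFNR} characterizes the eigenvalues by transcendental equations. For the first family, the equation for an eigenvalue $-k^2$ reads
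\begin{equation}\label{intro_eq}
\kappa=(2k)^{-2m}\frac{\Gamma(2m)}{\Gamma(-2m)}\frac{\Gamma\big(\frac12-m-\frac{\beta}{2k}\big)}{\Gamma\big(\frac12+m-\frac{\beta}{2k}\big)}.
\end{equation}
This produces the boundary condition from the eigenvalue. For a given operator, it does not tell whether the eigenvalues are finite in number, where they accumulate, or how large their Jordan blocks can be. We answer these three questions, with no further restriction on the parameters.

Our main result, Theorem \ref{thm_mult}, is that {\em the algebraic multiplicity of an eigenvalue of a Whittaker operator never exceeds $2$}. An eigenvalue $-k^2$ is double exactly when $\Re(k)>0$ and $\frac\beta{2k}$ belongs to one of two sequences $z_j^\pm(\alpha)$, which are holomorphic in $\alpha$. Double eigenvalues occur for every $m$, but never on $[0,\infty[$. Note that a count of parameters suggests a different bound. After scaling, the operators depend on two complex parameters, which is the codimension of a triple eigenvalue. Indeed, \eqref{intro_eq} does have roots of multiplicity at least $3$ for some $m>1$ arbitrarily close to the strip, see Remark \ref{rem_triple}.

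Our second result, Theorem \ref{thm_acc}, determines all Whittaker operators with $\beta\ne0$ that have infinitely many eigenvalues. Only $0$ and $\infty$ can be accumulation points. The eigenvalues accumulate at $0$ for every boundary condition if $\Re(\beta)>0$, and for none if $\Re(\beta)<0$. For imaginary $\beta$ they can only approach $0$ tangentially to the continuous spectrum, and the answer is given by the sign of the first non-zero term in a list of three explicit numbers. Accumulation at $\infty$ takes place only for non-zero imaginary $m$, and then if and only if
\begin{equation*}
\big|\ln|\kappa|\big|<\pi|m|,\qquad\text{or}\qquad \big|\ln|\kappa|\big|=\pi|m|\ \text{ and }\ \Re(\beta)>0.
\end{equation*}
When the point spectrum is finite, we do not compute its cardinality.

Most of the literature on \eqref{L} deals with self-adjoint realizations, for which there are no Jordan blocks. They are classified in \cite{BG}, and their eigenvalues for $m=\frac12$ and $m=0$ are located in \cite{AGHH,GM} and \cite{DST}. Describing a boundary condition by a {\em quantum defect}, and expanding the eigenvalues in a Rydberg--Ritz series, are classical ideas of atomic physics \cite{Sea}. They were applied to boundary conditions for the Coulomb problem in \cite{Few,Jac}, and our Theorem \ref{thm_ritz} adapts them to complex parameters. Accumulation of non-real eigenvalues for an indefinite Coulomb problem is studied in \cite{LS}. Complex parameters are considered in the more recent papers \cite{DF,DL}, which treat perturbed Bessel operators and pure boundary conditions, respectively. We are not aware of earlier results on Jordan blocks of Whittaker operators, nor of a finiteness criterion for complex parameters beyond the cases of \cite{DR1,DR2}.

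By a standard property of operators equal to their transpose (see e.g.~\cite{GPP}), a Jordan block appears when the square of the eigenfunction has integral zero. This integral was expressed in \cite{DFNR} in terms of the digamma function $\psi$. Thus the bound on multiplicities amounts to showing that the zeros of
\begin{equation*}
z\mapsto\psi\Big(\frac12+z+m\Big)-\psi\Big(\frac12+z-m\Big)-\frac{2m}{z}
\end{equation*}
are simple. This is done in the appendix, for all $\alpha\notin[1,\infty[$. We first find two zero-free regions by positivity arguments. Together with the reflection formula, they allow us to attach to each zero an integer which does not change with $\alpha$. At $\alpha=0$ each integer is used at most once, so that two zeros can never meet.

\section{The Whittaker operator}

\subsection{Notations}

We write $\R_+=]0,\infty[$, $\N=\{0,1,\dots\}$, and a superscript $\times$ removes $0$ from a set. We set
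\begin{equation*}
\Pi:=\{m\in\C\mid |\Re(m)|<1\},\qquad \Theta:=\C\setminus[1,\infty[.
\end{equation*}
Everywhere $\alpha=m^2$, so that $m\in\Pi$ implies $\alpha\in\Theta$. Euler's constant is $\gamma$, and powers and logarithms of $\beta$ are taken with $\arg(\beta)\in]-\pi,\pi]$. The constant
\begin{equation}\label{rho}
\rho:=\frac{m(1-4m^2)}{2\pi\sin(2\pi m)}=\frac{\Gamma(2+2m)\Gamma(2-2m)}{4\pi^2}
\end{equation}
will appear often. It is a holomorphic function of $\alpha\in\Theta$ without zeros, and $\ln(\rho)$ denotes its holomorphic logarithm which is real for real $\alpha$.

We use the bilinear form $\langle f|g\rangle:=\int_0^\infty f(x)g(x)\dd x$ and the Wronskian $\Wr(f,g;x):=f(x)g'(x)-f'(x)g(x)$. The {\em algebraic multiplicity} of an eigenvalue $\lambda$ of an operator $H$ is the dimension of $\bigcup_n\ker(H-\lambda)^n$. The words {\em simple} and {\em double} refer to this multiplicity.

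\subsection{Boundary conditions and eigenfunctions}

Let $\beta\in\C$ and $m\in\Pi$, and let $L^{\min}\subset L^{\max}$ be the minimal and the maximal realization of \eqref{L}. For $f,g\in\Dom(L^{\max})$ the Wronskian has a limit at $0$, and
\begin{equation}\label{green}
\langle f|L^{\max}g\rangle-\langle L^{\max}f|g\rangle=\Wr(f,g;0).
\end{equation}
This defines a non-degenerate antisymmetric form on the quotient $\Dom(L^{\max})/\Dom(L^{\min})$, which has dimension $2$. A {\em Whittaker operator} is the restriction of $L^{\max}$ determined by a line in this quotient. In the notation of \cite[Sec.~2]{DFNR}, where these facts can be found, the lines are spanned by the following behaviors at $0$:
\begin{align*}
H_{\beta,m,\kappa}:&\quad x^{\frac12+m}\Big(1-\frac{\beta x}{1+2m}\Big)+\kappa\, x^{\frac12-m}\Big(1-\frac{\beta x}{1-2m}\Big),&&2m\notin\Z,\\
H^\nu_{\beta,0}:&\quad x^{\frac12}(1-\beta x)\big(\ln(x)+\nu\big)+2\beta x^{\frac32},&&m=0,\\
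H^\nu_{\beta,\frac12}:&\quad 1-\beta x\ln(x)+\nu x,&&m=\tfrac12.
\end{align*}
The value $m=-\frac12$ gives nothing new. We call $\kappa$ or $\nu$, which ranges over $\C\cup\{\infty\}$, the {\em boundary parameter}.

Let $\cK_{\delta,m}$ be the Whittaker function that behaves as $z^\delta\e^{-z/2}$ at infinity, often denoted by $W_{\delta,m}$. For $k\neq0$ we set
\begin{equation*}
\delta:=\frac\beta{2k},\qquad K_k(x):=\cK_{\delta,m}(2kx),
\end{equation*}
so that $L_{\beta,\alpha}K_k=-k^2K_k$, and
\begin{equation}\label{M}
M(k):=\begin{cases}
\displaystyle(2k)^{-2m}\frac{\Gamma(2m)}{\Gamma(-2m)}\frac{\Gamma(\frac12-m-\delta)}{\Gamma(\frac12+m-\delta)},&2m\notin\Z,\\[2ex]
\psi(\frac12-\delta)+2\gamma+\ln(2k),&m=0,\\[1ex]
-\beta\big(\frac12\psi(1-\delta)+\frac12\psi(-\delta)+2\gamma-1+\ln(2k)\big),&m=\frac12.
\end{cases}
\end{equation}
For $\beta=0$ the last line means $-k$. The function $M$ is meromorphic on the Riemann surface of $\ln(k)$, and takes the value $\infty$ at its poles. The next statement collects the results of \cite{DFNR} that we need. It uses the entire function
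\begin{equation}\label{E}
E(z,\alpha):=\frac{\frac z{2m}\big(\psi(\frac12+z+m)-\psi(\frac12+z-m)\big)-1}{(\alpha-\frac14)\,\Gamma(\frac12+z+m)\,\Gamma(\frac12+z-m)},
\end{equation}
which is the subject of the appendix.

\begin{proposition}[\cite{DFNR}]\label{known}
Let $H$ be a Whittaker operator.
\begin{enumerate}
\item[(i)] The non-zero eigenvalues of $H$ are the numbers $-k^2$ such that $M(k)$ equals the boundary parameter of $H$, and
\begin{equation*}
|\arg(k)|<\tfrac\pi2,\qquad\text{or}\qquad|\arg(k)|=\tfrac\pi2\ \text{ and }\ \Re(\delta)<-\tfrac12.
\end{equation*}
The eigenspace is spanned by $K_k$, and $K_k\notin\Dom(L^{\min})$.
\item[(ii)] For all $k$ satisfying the displayed condition,
\begin{equation}\label{norm}
\langle K_k|K_k\rangle=\frac{\pi^2\rho}{k}\,E(-\delta,\alpha).
\end{equation}
\item[(iii)] If $0$ is an eigenvalue of $H$, then $\beta\notin[0,\infty[$, and the eigenspace is spanned by a function $h$ with $\langle h|h\rangle=-\frac{2\pi\rho}{3\beta}\e^{\mp2\pi\ii m}$, where $\pm\Im(\sqrt\beta)>0$.
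\end{enumerate}
\end{proposition}

Part (i) is contained in Theorem 3.1 of \cite{DFNR} and in its proof, where the expansions of $K_k$ at $0$ cover also the poles of $M$. For $\Re(k)>0$, \eqref{norm} is the integral computed in \cite[Sec.~A.6]{DFNR}. It extends to $\Re(k)=0$ by dominated convergence at fixed $\delta$. The integral in (iii) is computed in \cite[Sec.~B.8]{DFNR}.

\subsection{The quantum defect}

For $\beta\neq0$ the three families can be described by a single parameter $\sigma$, defined by
\begin{equation}\label{sigma}
\begin{aligned}
\kappa&=\beta^{-2m}\frac{\Gamma(2m)}{\Gamma(-2m)}\,\frac{\sin\pi(\sigma-m)}{\sin\pi(\sigma+m)},&\qquad&2m\notin\Z,\\
\nu&=\ln(\beta)+2\gamma+\pi\cot(\pi\sigma),&&m=0,\\
\nu&=-\beta\big(\ln(\beta)+2\gamma-1-\pi\tan(\pi\sigma)\big),&&m=\tfrac12.
\end{aligned}
\end{equation}
Each right-hand side is an invertible M\"obius transformation of $\e^{2\pi\ii\sigma}$. Hence a boundary condition corresponds either to a complex number $\sigma$, unique modulo $\Z$, or to one of the two values $\sigma=\pm\ii\infty$. We call $\sigma$ the {\em defect} of $H$, and we fix one representative of it. Up to a sign and a shift it is the quantum defect of atomic physics. The pure boundary conditions are given by $\sigma=\pm m$. For finite $\sigma$ we set
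\begin{equation}\label{A}
A:=\frac\rho{12}\big(\cos(2\pi m)-\cos(2\pi\sigma)\big).
\end{equation}

\section{Spectral theory}

In this section we first describe the eigenvalues close to $0$. We then decide when the point spectrum is infinite, and finally we compute the multiplicities.

\subsection{Eigenvalues near zero}

\begin{theorem}\label{thm_ritz}
Let $H$ be a Whittaker operator with $\beta\neq0$ and with defect $\sigma$. There exists a sequence $(\delta_n)_{n\ge n_0}$, depending only on $m$ and $\sigma$, such that
\begin{align}
\delta_n&=n+\frac12+\sigma+\frac A{n^2}+O(n^{-3})&&\text{if }\sigma\in\C,\label{ritz1}\\
\delta_n&=n+\frac14\pm\frac\ii{2\pi}\Big(\ln\frac{12n^2}{\pi}-\ln(\rho)\Big)+O\Big(\frac{\ln (n)}n\Big)&&\text{if }\sigma=\pm\ii\infty,\label{ritz2}
\end{align}
and such that in a punctured neighborhood of $0$ the point spectrum of $H$ coincides with
\begin{equation*}
\Big\{-\frac{\beta^2}{4\delta_n^2}\ \Big|\ \Re\Big(\frac\beta{\delta_n}\Big)>0\Big\}.
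\end{equation*}
\end{theorem}

\begin{proof}
We set $\ln(\delta):=\ln(\beta)-\ln(2k)$. By Proposition \ref{known}, we have to solve $M(k)=\kappa$, or $M(k)=\nu$, for large $|\delta|$ and $|\arg(\delta)|\le\frac{3\pi}2$. We use the functions $I$ and $F$ of \eqref{I}--\eqref{psiI}.

Suppose first that $\frac\pi4\le\pm\arg(\delta)\le\frac{3\pi}2$. Then $w:=\e^{\mp\ii\pi}\delta$ satisfies $|\arg(w)|\le\frac{3\pi}4$, and in the three cases of \eqref{M} the function $M$ equals
\begin{gather*}
\e^{\pm2\pi\ii m}\beta^{-2m}\frac{\Gamma(2m)}{\Gamma(-2m)}F(w),\qquad \ln(\beta)+2\gamma\mp\ii\pi+\tfrac14I(w),\\
-\beta\big(\ln(\beta)+2\gamma-1\mp\ii\pi-\tfrac12I(w)\big).
\end{gather*}
Since $I(w)\sim\frac1{6w^2}$, each expression has a finite limit as $|w|\to\infty$, and differs from this limit for large $|w|$. So there are no large solutions in these sectors.

Suppose now that $|\arg(\delta)|\le\frac\pi4$. We introduce
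\begin{equation}\label{chi}
\chi(\delta):=\frac{\tanh\big(\frac\pi2\rho\sin(2\pi m)I(\delta)\big)}{\sin(2\pi m)}=\frac{\pi\rho}{12\delta^2}\Big(1+\frac{\frac3{10}\alpha-\frac7{40}}{\delta^2}+O(\delta^{-4})\Big),
\end{equation}
which means $\frac1{8\pi}I$ for $m=0$ and $\frac1{4\pi}I$ for $m=\frac12$. By \eqref{sigma} and the reflection formulas for $\Gamma$ and $\psi$, the equation becomes
\begin{align*}
\frac{\sin\pi(\sigma-m)}{\sin\pi(\sigma+m)}&=F(\delta)\frac{\cos\pi(\delta-m)}{\cos\pi(\delta+m)},&&2m\notin\Z,\\
\cot(\pi\sigma)&=2\chi(\delta)-\tan(\pi\delta),&&m=0,\\
\tan(\pi\sigma)&=2\chi(\delta)-\cot(\pi\delta),&&m=\tfrac12.
\end{align*}
All three are equivalent to
\begin{equation}\label{quant}
\cos\pi(\delta-\sigma)=\chi(\delta)\big(\sin\pi(\delta+\sigma)-\cos(2\pi m)\sin\pi(\delta-\sigma)\big).
\end{equation}
For the last two it is enough to clear denominators. For the first one, set $X_\pm:=\sin\pi(\sigma\pm m)\cos\pi(\delta\mp m)$, and write $X_-=FX_+$ as $X_+-X_-=\frac{1-F}{1+F}(X_++X_-)$. Here $X_+-X_-=\sin(2\pi m)\cos\pi(\delta-\sigma)$, the sum $X_++X_-$ is the bracket in \eqref{quant}, and $\frac{1-F}{1+F}=\sin(2\pi m)\chi$. For $\sigma=\pm\ii\infty$, one multiplies \eqref{quant} by $\e^{\pm\ii\pi\sigma}$ and sets $\e^{\pm2\pi\ii\sigma}=0$, which gives
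\begin{equation*}
\e^{\pm2\pi\ii\delta}=\frac{\pm\ii\chi(\delta)}{1\mp\ii\cos(2\pi m)\chi(\delta)}.
\end{equation*}

Consequently, for large $|\delta|$ the equation has the form $\delta-\phi(\delta)\in\Z$ with a holomorphic function $\phi$. If $\sigma=\pm\ii\infty$, then
\begin{equation*}
\phi(\delta)=\frac14\pm\frac\ii{2\pi}\Big(\ln\frac{12\delta^2}\pi-\ln(\rho)\Big)+O(\delta^{-2}).
\end{equation*}
If $\sigma\in\C$, we solve \eqref{quant} for $\tan\pi(\delta-\frac12-\sigma)$ and get $\phi=\frac12+\sigma+\tau$, where
\begin{gather}
\tau(\delta):=\frac1\pi\arctan\frac{\big(\cos(2\pi m)-\cos(2\pi\sigma)\big)\chi(\delta)}{1-\sin(2\pi\sigma)\chi(\delta)}=\frac A{\delta^2}+\frac{AB}{\delta^4}+O(\delta^{-6}),\label{tau}\\
B:=\frac3{10}\alpha-\frac7{40}+\frac\pi{12}\rho\sin(2\pi\sigma).\label{B}
\end{gather}
These expansions hold in a wider sector, hence $\phi=O(\ln|\delta|)$ and $\phi'=O(\delta^{-1})$. For a large solution of $\delta=n+\phi(\delta)$, the integer $n$ is therefore large and positive, and $|\delta-n|\le\frac n2$. On this disc $n+\phi$ is a contraction. It has a unique fixed point $\delta_n$, which satisfies \eqref{ritz1} or \eqref{ritz2}. Since $\Re(\delta_n)>0$, Proposition \ref{known} shows that $\delta_n$ yields an eigenvalue if and only if $|\arg(\beta)-\arg(\delta_n)|<\frac\pi2$, that is, $\Re(\beta/\delta_n)>0$.
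\end{proof}

\subsection{Accumulation of the point spectrum}

If $\beta$ is imaginary, everything depends on the sign of $\Im(\delta_n)$. A priori, this sign could be decided by an arbitrarily remote term of the expansion of $\tau$. The following inequality will show that the terms in \eqref{tau} are always sufficient.

\begin{lemma}\label{lem_sign}
Let $m\in\Pi$ and $\sigma\in\R$. If $\Im(A)=0$ and $\Im(\alpha)\neq0$, then
\begin{equation*}
|\sin(2\pi\sigma)\,\Im(\rho)|\le\frac3\pi|\Im(\alpha)|.
\end{equation*}
In particular, $\Im(B)$ is non-zero and has the sign of $\Im(\alpha)$.
\end{lemma}

\begin{proof}
Write $m=u+\ii v$, so that $\Im(\alpha)=2uv\ne0$. Set $P:=m(1-4m^2)=uq+\ii vp$, where
\begin{equation*}
p:=1-12u^2+4v^2\ <\ q:=1-4u^2+12v^2.
\end{equation*}
By \eqref{rho}, $P\tan(\pi m)=2\pi\rho\big(1-\cos(2\pi m)\big)$ and $P\cot(\pi m)=2\pi\rho\big(1+\cos(2\pi m)\big)$. The assumption $\Im(A)=0$ means that $\Im\big(\rho\cos(2\pi m)\big)=\cos(2\pi\sigma)\Im(\rho)$. Therefore
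\begin{align*}
\big(2\pi\sin(2\pi\sigma)\,\Im(\rho)\big)^2&=\Im\big(P\tan(\pi m)\big)\,\Im\big(P\cot(\pi m)\big)\\
&=\frac{v^2p^2\sin^2(2\pi u)-u^2q^2\sinh^2(2\pi v)}{\sin^2(2\pi u)+\sinh^2(2\pi v)},
\end{align*}
where we used
\begin{equation*}
\tan(\pi m)=\frac{\sin(2\pi u)+\ii\sinh(2\pi v)}{\cosh(2\pi v)+\cos(2\pi u)},\qquad\cot(\pi m)=\frac{\sin(2\pi u)-\ii\sinh(2\pi v)}{\cosh(2\pi v)-\cos(2\pi u)}.
\end{equation*}
The numerator must be non-negative. As $|\sin(2\pi u)|\le2\pi|u|$ and $|\sinh(2\pi v)|\ge2\pi|v|$, this gives $|p|\ge|q|$. Since $p<q$, it follows that $p<0$, and so $|p|\le12u^2$. Hence
\begin{equation*}
2\pi|\sin(2\pi\sigma)\,\Im(\rho)|\le|vp|\le12u^2|v|\le6|\Im(\alpha)|.
\end{equation*}
The last claim follows from \eqref{B} and $\frac14<\frac3{10}$.
\end{proof}

Let $\eta\in\{-1,0,1\}$ be the sign of the first non-zero term in the list
\begin{equation}\label{list}
\Im(\sigma),\qquad\Im(A),\qquad\Re(A)\,\Im(\alpha),
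\end{equation}
with $\eta:=0$ if all three vanish, and $\eta:=\pm1$ if $\sigma=\pm\ii\infty$.

\begin{theorem}\label{thm_acc}
Let $H$ be a Whittaker operator with $\beta\ne0$.
\begin{enumerate}
\item[(i)] The eigenvalues of $H$ have no accumulation point in $\C^\times$, and only finitely many of them belong to $[0,\infty[$.
\item[(ii)] They accumulate at $0$ if and only if
\begin{equation*}
\Re(\beta)>0,\qquad\text{or}\qquad\Re(\beta)=0\ \text{ and }\ \eta\,\Im(\beta)>0.
\end{equation*}
\item[(iii)] They accumulate at $\infty$ if and only if $m\in\ii\R^\times$, $\kappa\in\C^\times$, and
\begin{equation*}
\big|\ln|\kappa|\big|<\pi|m|,\qquad\text{or}\qquad\big|\ln|\kappa|\big|=\pi|m|\ \text{ and }\ \Re(\beta)>0.
\end{equation*}
\end{enumerate}
Thus the point spectrum is finite exactly when the conditions in (ii) and (iii) both fail.
\end{theorem}

\begin{proof}
$(i)$ The function $M$ is meromorphic on the Riemann surface of $\ln(k)$, and the first part of the proof of Theorem \ref{thm_ritz} shows that it is not constant. So it takes each value on a discrete set. A positive eigenvalue $-k^2$ satisfies $|k|<|\beta|$ by Proposition \ref{known}, and Theorem \ref{thm_ritz} excludes small positive eigenvalues.

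$(ii)$ Since $\arg(\delta_n)\to0$, the case $\Re(\beta)\neq0$ follows from Theorem \ref{thm_ritz}. If $\Re(\beta)=0$, then $\Re(\beta/\delta_n)=\Im(\beta)\Im(\delta_n)|\delta_n|^{-2}$. It remains to show that the sign of $\Im(\delta_n)$ is $\eta$ for large $n$.

For $\sigma\notin\R$ this is visible in \eqref{ritz1} and \eqref{ritz2}. Let $\sigma\in\R$ and $r_n:=\Re(\delta_n)$. From $\Im(\delta_n)=\Im\big(\tau(\delta_n)\big)$ and $\tau'=O(\delta^{-3})$ we get, for large $n$,
\begin{equation*}
\big|\Im(\delta_n)-\Im\big(\tau(r_n)\big)\big|\le\tfrac12|\Im(\delta_n)|.
\end{equation*}
Hence $\Im(\delta_n)$ and $\Im\big(\tau(r_n)\big)$ have the same sign, or both vanish. If $\Im(A)\ne0$, this is the sign of $\Im(A)$, by \eqref{tau}. If $A\in\R^\times$ and $\Im(\alpha)\neq0$, it is the sign of $A\,\Im(B)$, which is $\eta$ by Lemma \ref{lem_sign}. If $A=0$, then $\tau$ vanishes identically. Finally, if $\alpha$ is real, then $\rho$, $\cos(2\pi m)$ and $I(r_n)$ are real, and $\sin(2\pi m)$ is real or imaginary. So $\chi(r_n)$ and $\tau(r_n)$ are real. In the last two cases $\Im(\delta_n)=0=\eta$.

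$(iii)$ We let $|k|\to\infty$ with $|\arg(k)|\le\frac\pi2$, so that $\delta\to0$. Then $M(k)=\ln(k)+O(1)$ for $m=0$, and $M(k)=-k+O(\ln|k|)$ for $m=\frac12$. For $2m\notin\Z$ the duplication formula gives
\begin{equation*}
M(k)=\frac{\Gamma(m)}{\Gamma(-m)}\Big(\frac k2\Big)^{-2m}\e^{2mg(\delta)},\qquad g(\delta):=\int_0^\delta Q(-z)\dd z,
\end{equation*}
with $Q$ defined in \eqref{Q}. Unless $m\in\ii\R^\times$, the function $M$ thus tends to $0$ or to $\infty$ without taking this value, and there are no large eigenvalues. There are none for $\kappa\in\{0,\infty\}$ either.

Let $m\in\ii\R^\times$ and $\kappa\in\C^\times$. Choose $\ell\in\C$ with $\kappa=\frac{\Gamma(m)}{\Gamma(-m)}2^{2m}\e^{-2m\ell}$. Then $\ln|\kappa|=2\,\Im(m)\Im(\ell)$, and the equation $M(k)=\kappa$ reads
\begin{equation}\label{large}
\ln(k)=\ell+\frac{\pi n}{|m|}+g\Big(\frac\beta{2k}\Big),\qquad n\in\Z.
\end{equation}
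By the contraction principle in the variable $\ln(k)$, for each large $n$ there is exactly one solution $k_n$ of large modulus. It gives an eigenvalue if and only if $|\arg(k_n)|<\frac\pi2$. Since $\arg(k_n)\to\Im(\ell)$, this settles the cases $|\Im(\ell)|\neq\frac\pi2$.

Suppose that $\Im(\ell)=\pm\frac\pi2$, and write $\arg(k_n)=\pm(\frac\pi2-\varepsilon_n)$, with $\varepsilon_n\to0$. The function $g$ is real on the real axis and $g'(0)=Q(0)>0$, so that $\Im\big(g(\delta)\big)=\big(Q(0)+o(1)\big)\Im(\delta)$. The imaginary part of \eqref{large} now gives
\begin{equation*}
\varepsilon_n=c_n\,\Re\big(\beta\e^{\pm\ii\varepsilon_n}\big),\qquad0<c_n\to0.
\end{equation*}
If $\Re(\beta)\ne0$, then $\varepsilon_n$ has the sign of $\Re(\beta)$ for large $n$. If $\Re(\beta)=0$, then $|\varepsilon_n|\le c_n|\beta||\varepsilon_n|$, and so $\varepsilon_n=0$ for large $n$.
\end{proof}

\begin{remark}
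The third term of \eqref{list} cannot be omitted. For $\sigma=\frac12$ the function $A=\frac\rho6\cos^2(\pi m)$ has a double zero at $\alpha=\frac14$. Hence it is real and non-zero on an arc which leaves this point orthogonally to the real axis.
\end{remark}

\subsection{Multiplicities}

By Theorem \ref{thm_zeros} of the appendix, the zeros of $z\mapsto E(-z,\alpha)$ are simple and form two sequences $z_j^\pm(\alpha)$, $j\in\N^\times$. They determine the Jordan structure of all Whittaker operators.

\begin{theorem}\label{thm_mult}
Let $\beta\in\C$ and $m\in\Pi$, and let $H$ be a Whittaker operator with any boundary condition.
\begin{enumerate}
\item[(i)] Every eigenvalue of $H$ has algebraic multiplicity $1$ or $2$.
\item[(ii)] An eigenvalue $\lambda$ is double if and only if $\lambda=-k^2$ with $\Re(k)>0$ and $\frac\beta{2k}=z_j^\pm(\alpha)$ for some $j$ and some sign. In particular, eigenvalues in $[0,\infty[$ are simple.
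\item[(iii)] Only finitely many eigenvalues of $H$ are double.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h$ span $\ker(H-\lambda)$. By \eqref{green},
\begin{equation}\label{orth}
\langle h|(H-\lambda)f\rangle=0\qquad\text{for all }f\in\Dom(H).
\end{equation}
So if $\langle h|h\rangle\neq0$, then $h$ is not in the range of $H-\lambda$, and $\lambda$ is simple. This applies to $\lambda=0$ by Proposition \ref{known}(iii). By \eqref{norm}, it applies to $\lambda=-k^2\neq0$ unless $\delta$ is one of the points $z_j^\pm(\alpha)$. For a positive eigenvalue this cannot happen, because then $\Re(\delta)<-\frac12$, whereas $\Re(z_j^\pm)>-\frac12$ by \eqref{location}.

We are left with the case $\Re(k)>0$ and $\delta=z_j^\pm(\alpha)$. Note that then $\beta\neq0$. The function $K:=K_k$ depends holomorphically on $\lambda=-k^2$, with values in $L^2(\R_+)$. Let $\dot K$ be its derivative. Since $L^{\max}$ is closed, $\dot K\in\Dom(L^{\max})$ and $(L^{\max}-\lambda)\dot K=K$. By \eqref{green} and \eqref{norm},
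\begin{equation*}
\Wr(K,\dot K;0)=\langle K|K\rangle=0.
\end{equation*}
As $K$ spans $\Dom(H)/\Dom(L^{\min})$, this means that $\dot K\in\Dom(H)$. Thus $K,\dot K$ is a basis of $\ker(H-\lambda)^2$.

If the multiplicity were larger than $2$, we could find $f\in\Dom(H)$ and $c\in\C$ with $(H-\lambda)f=\dot K+cK$. By \eqref{orth} we would get
\begin{equation*}
0=2\langle K|\dot K\rangle=\partial_\lambda\langle K|K\rangle=\frac{\pi^2\rho}k\,\frac{\partial\delta}{\partial\lambda}\,\partial_\delta\big(E(-\delta,\alpha)\big).
\end{equation*}
This is impossible, since $\partial_\lambda\delta\ne0$ and the zeros of $E$ are simple. We have proved $(i)$ and $(ii)$.

Infinitely many double eigenvalues would accumulate at $0$. By Theorem \ref{thm_ritz}, infinitely many $\delta_n$ would then be among the $z_j^\pm$. But $|\Im(\delta_n)|\le\frac1\pi\ln|\delta_n|+O(1)$, while $|\Im(z_j^\pm)|=\frac3{2\pi}\ln|z_j^\pm|+O(1)$ by \eqref{zj}. This proves $(iii)$.
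\end{proof}

The bound $2$ is attained for every $m$:

\begin{corollary}
Let $m\in\Pi$ and $\beta\neq0$. The set of boundary conditions for which there is a double eigenvalue is countably infinite if $\Re(\beta)\ge0$, and finite if $\Re(\beta)<0$.
\end{corollary}

\begin{proof}
The boundary parameters in question are the values of $M$ at those points $k=\beta/(2z_j^\pm)$ which satisfy $\Re(k)>0$. We have $\arg(z_j^\pm)\to0$ and $\pm\Im(z_j^\pm)>0$. Hence there are infinitely many such $k$ if and only if $\Re(\beta)\ge0$. By Theorem \ref{thm_mult}(iii), each boundary condition accounts for finitely many of them.
\end{proof}

\begin{remark}
The rank one projections $P_{\beta,m}(-k^2)=\langle K_k|K_k\rangle^{-1}\langle K_k|\cdot\rangle K_k$ are introduced in \cite[Sec.~3.5]{DFNR}, where they are stated to be holomorphic on $\C\times\Pi\times\{\Re(k)>0\}$. The hypersurfaces $\beta=2k\,z_j^\pm(m^2)$ have to be removed from this domain. By Theorem \ref{thm_zeros} they are smooth and pairwise disjoint, and $P_{\beta,m}$ has a pole of order one along each of them.
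\end{remark}

\appendix
\section{The normalization integral}

\subsection{General theory}

We introduce the functions
\begin{align}
Q(z)&:=\sum_{n=0}^\infty\frac1{d_n}=\frac{\psi(\frac12+z+m)-\psi(\frac12+z-m)}{2m},\qquad d_n:=\Big(z+n+\frac12\Big)^2-\alpha,\label{Q}\\
S(z)&:=\sum_{n=0}^\infty\frac1{(z+n)(z+n+1)\,d_n}=\frac{Q(z)-z^{-1}}{\alpha-\frac14},\label{S}\\
D(z)&:=\frac1{\Gamma(\frac12+z+m)\,\Gamma(\frac12+z-m)}.\notag
\end{align}
Both $D$ and $DQ$ are entire in $(z,\alpha)$, and $Q(z)=z^{-1}$ for $\alpha=\frac14$. Therefore
\begin{equation*}
E(z,\alpha)=\frac{\big(zQ(z)-1\big)D(z)}{\alpha-\frac14}=zS(z)D(z)
\end{equation*}
is entire as well. It satisfies $E(\bar z,\bar\alpha)=\overline{E(z,\alpha)}$ and
\begin{equation}\label{E0}
E(0,\alpha)=\frac1{\Gamma(\frac32+m)\,\Gamma(\frac32-m)}.
\end{equation}

The reflection formula $\psi(\frac12+z)-\psi(\frac12-z)=\pi\tan(\pi z)$ gives
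\begin{equation*}
Q(z)+Q(-z)=\frac{\pi\sin(2\pi m)}{2m\cos\pi(z+m)\cos\pi(z-m)}.
\end{equation*}
We also have $\pi^2D(z)D(-z)=\cos\pi(z+m)\cos\pi(z-m)$. Thus the function
\begin{equation}\label{theta}
\theta(z):=-\rho\,S(z)\cos\pi(z+m)\cos\pi(z-m)
\end{equation}
satisfies
\begin{equation}\label{refl}
1-\theta(z)=\theta(-z)=\frac{\pi^2\rho\,D(z)}z\,E(-z,\alpha).
\end{equation}

Next, let $|z|\to\infty$ with $|\arg(z)|\le\pi-\varepsilon$. We insert Stirling's series \cite[Chap.~5]{NIST}
\begin{equation*}
\psi'\Big(\frac12+z\Big)=\frac1z-\frac1{12z^3}+\frac7{240z^5}+O(z^{-7})
\end{equation*}
into $Q(z)=\frac12\int_{-1}^1\psi'(\frac12+z+sm)\dd s$, and obtain
\begin{equation}\label{Sas}
S(z)=\frac1{3z^3}+\Big(\frac\alpha5-\frac7{60}\Big)\frac1{z^5}+O(z^{-7}).
\end{equation}
This is locally uniform in $\alpha$, also near $\alpha=\frac14$ by the maximum principle. Integrating along rays, we define for large $|z|$
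\begin{equation}\label{I}
I(z):=\int_z^\infty S(w)\dd w=\frac1{6z^2}\Big(1+\frac{\frac3{10}\alpha-\frac7{40}}{z^2}+O(z^{-4})\Big).
\end{equation}
Then
\begin{equation}\label{F}
F(z):=z^{2m}\frac{\Gamma(\frac12+z-m)}{\Gamma(\frac12+z+m)}=\exp\big(-\pi\rho\sin(2\pi m)I(z)\big),
\end{equation}
since both sides tend to $1$ and have the logarithmic derivative $-2m(\alpha-\frac14)S(z)$. Differentiating \eqref{F} with respect to $m$, we find
\begin{equation}\label{psiI}
\begin{aligned}
\psi(\tfrac12+z)-\ln(z)&=\tfrac14I(z),&\qquad& m=0,\\
\tfrac12\psi(z)+\tfrac12\psi(1+z)-\ln(z)&=-\tfrac12I(z),&&m=\tfrac12.
\end{aligned}
\end{equation}

\subsection{Zero-free regions}

For $z\notin\R$ we set
\begin{equation*}
t(z,\alpha):=\frac{\Im(z^2-\alpha)}{2\,\Im(z)}=\Re(z)-\frac{\Re(m)\,\Im(m)}{\Im(z)}.
\end{equation*}
The idea behind the next lemma is as follows. Along a curve $\alpha=z^2-2tz-c$, with real $c$ and $t>-\frac12$, the function $1/Q$ maps the upper half-plane into itself. The zeros of $E$ are fixed points of this map, and so are the points where $\alpha=\frac14$. By the Denjoy--Wolff theorem, there is room for only one non-repelling fixed point. We give a direct version of this argument.

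\begin{lemma}\label{lem_half}
Let $\alpha\in\C$ and $z\notin\R$. If $t(z,\alpha)>-\frac12$, then $E(z,\alpha)\neq0$.
\end{lemma}

\begin{proof}
The hypothesis defines an open set of pairs $(z,\alpha)$, and $E(\cdot,\frac14)$ is not identically zero. By Hurwitz's theorem we may therefore assume that $\alpha\neq\frac14$.

Let $t:=t(z,\alpha)$ and $\omega_n:=2n+1+2t>0$. The number $c:=z^2-2tz-\alpha$ is real, and
\begin{equation*}
d_n=(n+\tfrac12)^2+c+\omega_nz.
\end{equation*}
In particular no $d_n$ vanishes, so that $D(z)\neq0$. Suppose that $E(z,\alpha)=0$. Then $u_n:=z/d_n$ satisfies $\sum_nu_n=1$.

Let $\zeta$ be a root of $\zeta^2-2t\zeta-\frac14=c$ with $\Re(\zeta)\ge t$. Since $\alpha\neq\frac14$, we have $\zeta\notin\{z,\bar z\}$. We set
\begin{equation*}
e_n:=(\zeta+n)(\zeta+n+1)=(n+\tfrac12)^2+c+\omega_n\zeta,
\end{equation*}
and $v_0:=(\zeta+1)^{-1}$, $v_n:=\zeta/e_n$ for $n\ge1$. Then $e_nv_n=\zeta$ for all $n$, and $\sum_nv_n=1$. Summing the identities
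\begin{align*}
(z-\bar z)\,\omega_n|u_n|^2&=(d_n-\bar d_n)u_n\bar u_n=z\bar u_n-\bar zu_n,\\
(z-\bar\zeta)\,\omega_nu_n\bar v_n&=(d_n-\bar e_n)u_n\bar v_n=z\bar v_n-\bar\zeta u_n,
\end{align*}
we obtain $\sum_n\omega_n|u_n|^2=\sum_n\omega_nu_n\bar v_n=1$. Moreover, $t\le\Re(\zeta)$ implies that
\begin{equation*}
\sum_{n=0}^\infty\omega_n|v_n|^2\le\sum_{n=0}^\infty\big(|\zeta+n+1|^2-|\zeta+n|^2\big)|v_n|^2=1,
\end{equation*}
the last sum being telescopic. Hence $\sum_n\omega_n|u_n-v_n|^2\le0$, and $u_n=v_n$ for all $n$. But $n^2u_n\to z$ and $n^2v_n\to\zeta\neq z$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem_strip}
Let $\alpha\in\Theta$. If $|\Im(z)|\le|\Im(m)|$, then $E(z,\alpha)\ne0$.
\end{lemma}

\begin{proof}
If $m$ is real, then $|m|<1$ and $z$ is real. We apply \eqref{norm} with $k=\frac12$ and $\beta=-z$. The function $K_k$ is real, so that $\langle K_k|K_k\rangle>0$.

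Otherwise we may assume that $\Im(m)>0$. We write $z=y+sm$ with $y\in\R$ and $s\in[-1,1]$.

Let $y\le0$. The point $z=0$ is covered by \eqref{E0}, so let $z\neq0$. If $D(z)=0$, then exactly one of the numbers $\frac12+z\pm m$ belongs to $-\N$. In that case $D$ has a simple zero and $Q$ a simple pole, and $E(z,\alpha)\neq0$. If $D(z)\neq0$, we use $\Im\big(\psi(w)\big)=\Im(w)\sum_n|w+n|^{-2}$ to get
\begin{equation*}
\Im\Big(2m\Big(Q(z)-\frac1z\Big)\Big)=\Im\Big(\psi\big(\tfrac12+z+m\big)-\psi\big(\tfrac12+z-m\big)\Big)-\frac{2y\,\Im(m)}{|z|^2}>0,
\end{equation*}
and again $E(z,\alpha)\neq0$.

If $y>0$ and $s=\pm1$, then $t(z,\alpha)=y$ and Lemma \ref{lem_half} applies. By \eqref{Sas} there are no zeros with $y\ge R$, where $R$ is locally uniform in $m$. Thus all zeros in the strip lie in the interior of the parallelogram $0\le y\le R$, $|s|\le1$. By the argument principle, their number does not change when $m$ moves horizontally to the imaginary axis. For imaginary $m$ this number is zero. Indeed, if $s\neq0$ then $t(z,\alpha)=y>0$, and if $s=0$ then $D(z)$ and all terms of \eqref{S} are positive.
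\end{proof}

\subsection{The zeros}

\begin{theorem}\label{thm_zeros}
For every $\alpha\in\Theta$, all zeros of $z\mapsto E(-z,\alpha)$ are simple. They can be listed without repetition as $z_j^\pm(\alpha)$, $j\in\N^\times$, where the functions $z_j^\pm$ are holomorphic on $\Theta$ and $z_j^-(\alpha)=\overline{z_j^+(\bar\alpha)}$. Moreover,
\begin{gather}
\pm\Im(z_j^\pm)>|\Im(m)|,\qquad\Re(z_j^\pm)\ge\tfrac12-|\Re(m)|,\label{location}\\
z_j^\pm=j+\frac12\pm\frac\ii{2\pi}\big(\ln(12j^3)-\ln(\rho)\big)+o(1),\qquad j\to\infty.\label{zj}
\end{gather}
\end{theorem}

\begin{proof}
Since $t(-z,\alpha)=-t(z,\alpha)$, Lemmas \ref{lem_half} and \ref{lem_strip} show that for $\alpha\in\Theta$
\begin{equation}\label{confine}
E(-z,\alpha)=0\quad\Longrightarrow\quad|\Im(z)|>|\Im(m)|\ \text{ and }\ t(z,\alpha)\ge\tfrac12.
\end{equation}
For $|\Im(z)|>|\Im(m)|$ we have $|\Re(z)-t(z,\alpha)|\le|\Re(m)|$, which gives \eqref{location}. By complex conjugation it suffices to study the zeros in the upper half-plane.

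\medskip\noindent{\bf Step 1: The label of a zero.} Consider the open set
\begin{equation*}
\Omega:=\big\{(z,\alpha)\in\C\times\Theta\ \big|\ \Im(z)>|\Im(m)|,\ t(z,\alpha)>0\big\}.
\end{equation*}
The coordinates $\alpha$, $\Im(z)-|\Im(m)|$ and $t$ identify it with $\Theta\times\R_+^2$, so it is simply connected. On $\Omega$ the functions $D$ and $S$ are holomorphic and have no zeros, by Lemma \ref{lem_half}. Hence $3z^3S(z)$ has a holomorphic logarithm. By \eqref{Sas}, and since the part of $\R_+^2$ outside a large disc is connected, it can be chosen so that it tends to $0$ as $|z|\to\infty$, locally uniformly in $\alpha$. We define on $\Omega$
\begin{equation*}
\Lambda(z,\alpha):=z-\frac12+\frac\ii{2\pi}\Big(\ln(\rho)-\ln(12)-3\ln(z)+\ln\big(3z^3S(z)\big)+\sum_\pm\ln\big(1+\e^{2\pi\ii(z\pm m)}\big)\Big).
\end{equation*}
Here $\ln(z)$ and the logarithms in the sum are principal, which makes sense because $|\e^{2\pi\ii(z\pm m)}|<1$. By \eqref{theta} we have $\theta=\e^{-2\pi\ii\Lambda}$. So by \eqref{refl} and \eqref{confine}, the zeros of $E(-z,\alpha)$ in the upper half-plane are exactly the solutions in $\Omega$ of the equations
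\begin{equation}\label{label}
\Lambda(z,\alpha)=j,\qquad j\in\Z,
\end{equation}
with the same multiplicities. Locally uniformly in $\alpha$,
\begin{align}
\Re(\Lambda)&=\Re(z)+O(1),&&|z|\to\infty,\label{La1}\\
\Lambda&=z-\frac12+\frac\ii{2\pi}\big(\ln(\rho)-\ln(12)-3\ln(z)\big)+o(1),&&\Im(z)\to\infty.\label{La2}
\end{align}

\medskip\noindent{\bf Step 2: Independence of $\alpha$.} Fix $j$, and let $N_j(\alpha)$ be the number of solutions of \eqref{label}, counted with multiplicity. Consider a sequence of solutions $(z_n,\alpha_n)$ with $\alpha_n\to\alpha\in\Theta$. The real parts of $z_n$ are bounded by \eqref{La1}, and then the imaginary parts are bounded by \eqref{La2}. A limit point $z$ satisfies $E(-z,\alpha)=0$ and $\Im(z)\ge0$, so that $(z,\alpha)\in\Omega$ by \eqref{confine}. Therefore, over a compact subset of $\Theta$ the solutions form a compact subset of $\Omega$. By Rouch\'e's theorem $N_j$ is finite and locally constant, hence constant on $\Theta$.

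\medskip\noindent{\bf Step 3: The case $\alpha=0$.} Now $z$ ranges over the quadrant $\Re(z)>0$, $\Im(z)>0$, and $\theta(z)=-\frac1{4\pi^2}S(z)\cos^2(\pi z)$. We claim that $\theta$ does not take values in $[1,\infty[$ on the boundary of the quadrant, nor in the parts of the quadrant close to the points $0$ and $n+\frac12$, $n\in\N$. Indeed, for $z>0$ we have $\theta\le0$. For $z\in\ii\R_+$ we have $\theta(-z)=\overline{\theta(z)}$, and so $\Re(\theta)=\frac12$ by \eqref{refl}. Near $n+\frac12$ we have $|\theta|<1$, and near $0$ we have $\theta(z)\sim-\frac1{\pi^2z}$.

Take the rectangle $]0,X[\,+\,\ii\,]0,Y[$, with $X\in\N^\times$, and remove from it small discs around the points just listed. On the closure of the remaining domain $\theta$ is holomorphic and non-zero, so $\Lambda$ extends to it. By \eqref{La1} we can choose $X$ such that $\Re(\Lambda)>j$ for $\Re(z)\ge X$. By \eqref{La2} we can then choose $Y$ such that $\Im(\Lambda)>0$ for $0\le\Re(z)\le X$ and $\Im(z)\ge Y$, and such that $\Re\big(\Lambda(\ii Y,0)\big)$ is close to $\frac14$. The domain contains all solutions of \eqref{label}, and $N_j(0)$ is the winding number of $\Lambda-j$ along its boundary.

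We compute it by counting the crossings of the ray $\ii[0,\infty[$. If $\Lambda-j$ belongs to this ray, then $\theta\in[1,\infty[$ and $\Re(\Lambda)=j$. This can only happen on the top side. Along that side, $\Lambda-j$ stays in the upper half-plane. Its real part is positive at the beginning and close to $\frac14-j$ at the end. Hence $N_j(0)=1$ for $j\ge1$, and $N_j(0)=0$ for $j\le0$.

\medskip\noindent{\bf Step 4: Conclusion.} For every $\alpha\in\Theta$, equation \eqref{label} has no solution if $j\le0$. If $j\ge1$ it has exactly one solution $z_j^+(\alpha)$, which is simple. By the implicit function theorem $z_j^+$ is holomorphic. For fixed $\alpha$ the points $z_j^+$ are distinct zeros of a non-zero entire function, so $|z_j^+|\to\infty$. Since $\theta(z_j^+)=1$ and $S(z_j^+)\to0$, we see from \eqref{theta} that $\Im(z_j^+)\to\infty$. Now \eqref{La2} gives first $z_j^+/j\to1$, and then \eqref{zj}.
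\end{proof}

\subsection{Beyond the strip}

The simplicity of the zeros breaks down immediately outside the region where boundary conditions are needed.

\begin{proposition}\label{prop_sharp}
There exist real $m>1$, arbitrarily close to $1$, such that $z\mapsto E(-z,m^2)$ has a multiple zero on $\R_+$.
\end{proposition}

\begin{proof}
Let $m=1+\varepsilon$ with $0<\varepsilon\le\varepsilon_0<\frac12$. By \eqref{rho}, $\rho$ is negative and tends to $-\infty$ as $\varepsilon\to0$. On $J:=[n-\frac12,n+\frac12]$, with an integer $n\ge2$, we have $S>0$ and
\begin{equation*}
\theta(z)=|\rho|\,S(z)\big(\cos^2(\pi z)-\sin^2(\pi\varepsilon)\big).
\end{equation*}
Thus $\theta$ is negative at the endpoints of $J$, and $\max_J\theta\to\infty$ as $\varepsilon\to0$. By \eqref{Sas} we can fix $n$ so large that $\max_J\theta<1$ for $\varepsilon=\varepsilon_0$. For some $\varepsilon\in]0,\varepsilon_0[$ the function $\theta$ then has an interior maximum equal to $1$. We conclude by \eqref{refl}.
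\end{proof}

\begin{remark}\label{rem_triple}
The logarithmic derivative of the right-hand side of \eqref{intro_eq} with respect to $\delta$, at fixed $\beta\neq0$, equals $2m(\alpha-\frac14)S(-\delta)$. Hence for the values of $m$ in Proposition \ref{prop_sharp}, any $\beta>0$ and a suitable $\kappa$, equation \eqref{intro_eq} has a root $k>0$ of multiplicity at least $3$.
\end{remark}

\end{document}
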